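\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathrm{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\DHR}{\mathcal{D}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\conv}{conv}

\title{Non-real zeros of $h^*$-polynomials\\ of nonnegative classes on matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1984, Simion proved that the numerator of the Hilbert series of a Segre
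product of projective spaces has only real zeros. The same is now known for
many nonnegative products of the generators $\cL_F$ of the $K$-ring of a
matroid, including Li's zonotopal and saturated classes. We show that it is
false in general, already for two factors. Every loopless matroid of large
rank has flats $F,G$ such that a positive proportion of the zeros of the
$h^*$-polynomial of $\cL_F\otimes\cL_G$ are not real. Consequently,
real-rootedness fails for Ehrhart $h^*$-polynomials of Minkowski sums of two
standard simplices, and for products of two pulled-back cotangent line
bundles on $\Mbar_{0,n}$.

We also find where the failure begins. The zeros are real if
$\rk F+\rk G-\rk(F\cup G)$ is at most three, and need not be real if it
equals four. For every pair of flats, the coefficients are log-concave.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

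Simion's theorem on descents of multiset permutations \cite{Simion} can be
stated as follows:
\begin{quote}\itshape
For all nonnegative integers $b_1,\dots,b_m$, the polynomial
\[
 (1-t)^{1+b_1+\dots+b_m}\sum_{q\geqslant0}
 \binom{q+b_1}{b_1}\cdots\binom{q+b_m}{b_m}t^q
\]
has only real zeros.
\end{quote}
The series is the Hilbert series of
$\mathbb P^{b_1}\times\dots\times\mathbb P^{b_m}$ in its Segre embedding.
The wonderful variety of a hyperplane arrangement has many natural maps to
such products. We ask whether their images inherit Simion's property.

The question makes sense for every loopless matroid $\M$. Larson, Li, Payne
and Proudfoot \cite{LLPP} attach to $\M$ a ring $K(\M)$, generated by line
bundle classes $\cL_F$ indexed by the nonempty flats, and an Euler
characteristic $\chi(\M,-)$. The \emph{Snapper polynomial} of a line bundle
class $\cL$ is $q\mapsto\chi(\M,\cL^{\otimes q})$. If its degree is $d$, the
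$h^*$-polynomial of Eur and Larson \cite{EL} is given by
\[
 \sum_{q\geqslant0}\chi(\M,\cL^{\otimes q})t^q
 =\frac{h^*(\M,\cL;t)}{(1-t)^{d+1}}.
\]
We call $\cL=\bigotimes_F\cL_F^{\otimes\omega_F}$ \emph{nonnegative} if all
its weights $\omega_F$ are nonnegative. Over a Boolean matroid, these are
the classes of the $Y$-generalized permutohedra $\sum_S\omega_S\Delta_S$,
where $\Delta_S=\conv\{e_i:i\in S\}$, and the Snapper polynomial is the
Ehrhart polynomial.

Nonnegative classes have nonnegative $h^*$-vectors \cite{EL}, as do the
classes of all lattice generalized permutohedra \cite{EFL}.
Real-rootedness fails for simple reasons once negative weights are allowed:
a circuit carries a class with $h^*$-polynomial $1+t+\dots+t^d$
\cite[Example 5.8]{EL}. For nonnegative classes there are many positive
results. Li \cite{Li} proved real-rootedness for \emph{zonotopal} classes,
which are supported on flats of rank two. More generally, Li proved it for
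\emph{saturated} classes, where $\omega_F\geqslant\rk F-1$ on the support.
Avila, Ferroni and Morales \cite{AFM} proved it for Pitman--Stanley
polytopes and for $Y$-generalized permutohedra with large weights. These
proofs use magic positivity, a sufficient condition that fails already for
a unit triangle. Beyond its range, computations have led to the conjecture
that every integral polymatroid, and hence every $Y$-generalized
permutohedron, has a real-rooted $h^*$-polynomial
\cite[Conjecture 6.3]{PF}.

Our main theorem says that nonnegative weights do not suffice.

\begin{theorem}\label{thm:main}
There is a constant $\varepsilon>0$ such that every loopless matroid $\M$ of
sufficiently large rank $r$ has flats $F,G$ for which
$h^*(\M,\cL_F\otimes\cL_G;t)$ has at least $\varepsilon r$ non-real zeros.
\end{theorem}

The polynomial has degree less than $r$, so the order of growth is best
possible. So is the number of factors, since $h^*(\M,\cL_F;t)=1$.

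The same polynomials arise from polytopes and from moduli of curves. For
$S\subseteq[n-1]$, let $\cL_S$ be the pullback of the $n$th cotangent line
bundle along the forgetful map $\Mbar_{0,n}\to\Mbar_{0,S\cup\{n\}}$.

\begin{theorem}\label{thm:main-examples}
There is a constant $\varepsilon>0$ such that, for all sufficiently large
$m$, each of the following has at least $\varepsilon m$ non-real zeros:
\begin{enumerate}
\item the Ehrhart $h^*$-polynomial of $\Delta_S+\Delta_T$, where
\[
 |S|=9m+1,\qquad |T|=4m+1,\qquad |S\cap T|=m+1;
\]
\item the $h^*$-polynomial of $\cL_S\otimes\cL_T$ on $\Mbar_{0,n}$, where
\[
 |S|=9m+2,\qquad |T|=4m+2,\qquad |S\cap T|=m+2.
\]
\end{enumerate}
\end{theorem}

By (1), the conjecture above fails even for $Y$-generalized permutohedra.
Part (2) contrasts with Li's theorem that the product of the cotangent line
bundles at two distinct marked points has a real-rooted $h^*$-polynomial
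\cite{Li}.

For the proof, we write the $h^*$-polynomial as an integral over the unit
circle. The integrand telescopes to two oscillating terms, one for each end
of the segment of bases of the dragon Hall--Rado polymatroid. On a suitable
interval, the slower oscillation has much the larger amplitude, and this
forces non-real zeros.

We next ask how far the two flats must overlap. Their \emph{overlap}, or
local connectivity, is
\[
 c(F,G)=\rk F+\rk G-\rk(F\cup G).
\]

\begin{theorem}[Propositions \ref{prop:small} and \ref{prop:four}]
\label{thm:main-overlap}
Let $F,G$ be distinct flats of rank at least two.
\begin{enumerate}
\item If $c(F,G)\leqslant3$, then $h^*(\M,\cL_F\otimes\cL_G;t)$ is
real-rooted.
\item If $c(F,G)=4$, $\rk F=\rk G+42$, and $\rk G$ exceeds an absolute
constant, then it is not real-rooted.
\end{enumerate}
\end{theorem}

Finally, the usual consequences of real-rootedness survive for two flats.

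\begin{theorem}[Proposition \ref{prop:lc}]\label{thm:main-lc}
For distinct flats $F,G$ of rank at least two, the coefficients of
$h^*(\M,\cL_F\otimes\cL_G;t)$ are log-concave with no internal zeros. In
particular, they are unimodal.
\end{theorem}

The closest precedents are the counterexamples of Br\"and\'en \cite{Branden}
and Stembridge \cite{Stembridge} to the Neggers--Stanley conjecture. The
passage to a Bessel limit in Theorem \ref{thm:main-overlap}(2) follows
Br\"and\'en's idea. Integrals of powers of a Blaschke factor were used to
study Jacobi polynomials by Szehr and Zarouf \cite{SZ}. Base polytopes of
rank-two matroids, which in general have negative weights, have closely
related $h^*$-polynomials. These were computed by Ferroni, Jochemko and
Schr\"oter \cite{FJS}, and Fu \cite{Fu} studies their real-rootedness and
ultra log-concavity.

We do not settle log-concavity or unimodality for arbitrary lattice
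generalized permutohedra. That question contains the conjecture of De Loera,
Haws and K\"oppe on matroid polytopes \cite{DHK}.

\section{Preliminaries}

This section collects the results that we use without proof.

\subsection{$K$-rings and Euler characteristics}
A tuple $k=(k_F)$ of nonnegative integers indexed by the nonempty flats of
$\M$ is \emph{dragon Hall--Rado} if
$\rk\bigl(\bigcup_{F\in J}F\bigr)\geqslant1+\sum_{F\in J}k_F$ for every
nonempty subset $J$ of its support.

\begin{theorem}[{\cite[Corollary 7.5 and Theorem 9.1]{LLPP}}]\label{thm:llpp}
For integers $x_F$,
\[
 \chi\Bigl(\M,\bigotimes_F\cL_F^{\otimes x_F}\Bigr)
 =\sum_{k}\prod_F\binom{x_F+k_F-1}{k_F},
\]
summed over the dragon Hall--Rado tuples. The same formula holds on
$\Mbar_{0,n}$ for the bundles $\cL_S$ with $|S|\geqslant3$. There the
condition on $k$ is
$\bigl|\bigcup_{S\in J}S\bigr|\geqslant2+\sum_{S\in J}k_S$ for every nonempty
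subset $J$ of its support.
\end{theorem}

For a polynomial $f$ of degree $d$, put
$\W f=(1-t)^{d+1}\sum_{q\geqslant0}f(q)t^q$. Euler's hypergeometric
transformation gives
\begin{equation}\label{eq:N}
 \W\left(\binom{q+u}{u}\binom{q+v}{v}\right)=N_{u,v}(t),
 \qquad N_{u,v}(t):=\sum_k\binom uk\binom vk t^k .
\end{equation}
For $u\geqslant v$ this is a Jacobi polynomial
\cite[(4.3.2)]{Szego}:
\begin{equation}\label{eq:jacobi}
 N_{u,v}(t)=(1-t)^vP_v^{(0,u-v)}\Bigl(\frac{1+t}{1-t}\Bigr).
\end{equation}

\subsection{Real-rootedness and log-concavity}
We detect non-real zeros with Laguerre's inequality.

\begin{lemma}\label{lem:laguerre}
Let $g$ be a nonzero entire function of order at most one that is real on
$\R$ and has only real zeros. Then $(g')^2\geqslant gg''$ on $\R$.
\end{lemma}

Indeed, Hadamard's factorization gives $(g'/g)'(x)=-\sum_z(x-z)^{-2}$,
summed over the zeros of $g$. For log-concavity we use the following case of
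the discrete Pr\'ekopa--Leindler inequality. Rounding is coordinatewise.

\begin{theorem}[Klartag--Lehec \cite{KL}; see also \cite{HKS}]\label{thm:kl}
Let $A,B,C\subseteq\Z^N$ be finite. Suppose that $\lfloor(x+y)/2\rfloor$ and
$\lceil(x+y)/2\rceil$ lie in $C$ for all $x\in A$ and $y\in B$. Then
$|A||B|\leqslant|C|^2$.
\end{theorem}

\subsection{Oscillatory integrals and Bessel functions}

\begin{theorem}[Stationary phase {\cite[Theorems 7.7.1 and 7.7.5]{Hormander}}]
\label{thm:phase}
Let $\Theta$ be a smooth real function on a bounded interval, and let $g$ be
smooth with compact support in that interval. Let $m\to\infty$.
\begin{enumerate}
\item If $\Theta'$ has no zero on the support of $g$, then
$\int ge^{im\Theta}\,d\theta=O(m^{-2})$.
\item If its only zero there is $\theta_0$, and $\Theta''(\theta_0)$ has sign
$\sigma\ne0$, then
\[
 \int ge^{im\Theta}\,d\theta
 =\sqrt{\frac{2\pi}{m|\Theta''(\theta_0)|}}\;
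 g(\theta_0)\,e^{im\Theta(\theta_0)+i\sigma\pi/4}+O(m^{-1}).
\]
\end{enumerate}
The estimates are uniform if $g$ and $\Theta$ stay bounded in $C^\infty$ and
$|\Theta'|$, respectively $|\Theta'|/|\theta-\theta_0|$, stays bounded away
from zero.
\end{theorem}

For an integer $\nu\geqslant0$, the Bessel function is
\[
 J_\nu(x)=\sum_{n\geqslant0}\frac{(-1)^n(x/2)^{\nu+2n}}{n!\,(\nu+n)!}.
\]
Its positive zeros are simple, and for $\nu\geqslant1$ it satisfies
\begin{equation}\label{eq:bessel}
 2J_\nu'=J_{\nu-1}-J_{\nu+1},\qquad
 x^2J_\nu''+xJ_\nu'+(x^2-\nu^2)J_\nu=0.
\end{equation}
Let $-\alpha=-2.33810\ldots$ be the first zero of the Airy function. Qu and
Wong \cite{QW} proved that, for $\nu>0$, the first positive zero $j_\nu$ of
$J_\nu$ satisfies
\[
 0<j_\nu-\nu-\alpha(\nu/2)^{1/3}<\tfrac3{20}\alpha^2(\nu/2)^{-1/3}.
\]
In particular,
\begin{equation}\label{eq:j42}
 48<j_{42}<49.
\end{equation}

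\section{The $h^*$-polynomial of a pair of flats}

\subsection{The Euler characteristic}
Let $F,G$ be distinct flats with $\rk F\geqslant\rk G\geqslant2$. Their
\emph{type} is
\[
 (a,b,c)=\bigl(\rk F-1,\ \rk G-1,\ c(F,G)\bigr).
\]
Since $\rk(F\cup G)\geqslant\rk F$, we have $c\leqslant b+1$. The dragon
Hall--Rado tuples supported on $\{F,G\}$ form the set
\[
 \DHR(a,b,c)=\{(i,j)\in\Z_{\geqslant0}^2:
 i\leqslant a,\ j\leqslant b,\ i+j\leqslant a+b-c+1\}.
\]
This set is the same for $c=0$ and $c=1$, so from now on we assume
$c\geqslant1$.

\begin{definition}
Put $d=a+b-c+1$, and define
\[
 f_{a,b,c}(q)=\sum_{(i,j)\in\DHR(a,b,c)}\binom{q+i-1}{i}\binom{q+j-1}{j},
 \qquad h_{a,b,c}=\W f_{a,b,c}.
\]
\end{definition}

The polynomial $f_{a,b,c}$ has degree $d$. By Theorem \ref{thm:llpp},
\begin{equation}\label{eq:type}
 h^*(\M,\cL_F\otimes\cL_G;t)=h_{a,b,c}(t).
\end{equation}

\begin{proposition}\label{prop:formula}
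We have
\begin{equation}\label{eq:formula}
 h_{a,b,c}=N_{d-b,b}+\sum_{u=d-b+1}^{a}
 \bigl(N_{u,d-u}+(t-1)N_{u-1,d-u}\bigr).
\end{equation}
Its coefficient of $t^k$ is the number of sets $X\subseteq[d+1]$ with
\begin{equation}\label{eq:sets}
 |X|=2k,\qquad |X\cap[a]|\geqslant k,\qquad |X\cap[d-b+1]|\leqslant k.
\end{equation}
\end{proposition}

\begin{proof}
The set $\DHR(a,b,c)$ is the disjoint union of the rectangle
$[0,d-b]\times[0,b]$ and the columns $\{u\}\times[0,d-u]$ for
$d-b<u\leqslant a$. Each column is the difference of the rectangles
$[0,u]\times[0,d-u]$ and $[0,u-1]\times[0,d-u]$. The summands of $f_{a,b,c}$
over a rectangle $[0,u]\times[0,v]$ add up to $\binom{q+u}u\binom{q+v}v$.
Now \eqref{eq:formula} follows from \eqref{eq:N}, since a term of degree
$d-1$ acquires an extra factor $1-t$.

The second assertion is clear for $k=0$. For $k\geqslant1$, Pascal's rule
shows that the coefficient of $t^k$ in \eqref{eq:formula} is
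\[
 \binom{d-b}{k}\binom bk
 +\sum_{u=d-b+1}^{a}\binom{u-1}{k-1}\binom{d+1-u}{k}.
\]
Write $X=\{x_1<\dots<x_{2k}\}$. Then \eqref{eq:sets} says that
$x_k\leqslant a$ and $x_{k+1}\geqslant d-b+2$. The first term counts such
sets with $x_k\leqslant d-b$, and the term indexed by $u$ counts those with
$x_k=u$.
\end{proof}

\begin{example}
Over a Boolean matroid, we obtain the following polynomials.
\[
\begin{array}{lll}
\hline
P&(a,b,c)&h_{a,b,c}(t)\\ \hline
\Delta_{123}+\Delta_{124}&(2,2,2)&1+4t+t^2\\
\Delta_{1234}+\Delta_{1235}&(3,3,3)&1+8t+5t^2\\
\Delta_{12345}+\Delta_{12346}&(4,4,4)&1+13t+15t^2+t^3\\ \hline
\end{array}
\]
\end{example}

\subsection{Log-concavity}

\begin{proposition}[Theorem \ref{thm:main-lc}]\label{prop:lc}
The coefficients of $h_{a,b,c}$ are nonnegative and log-concave, with no
internal zeros.
\end{proposition}

\begin{proof}
Encode $X$ by the numbers $p_i=|X\cap[i]|$ for $0\leqslant i\leqslant d+1$.
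The sets in \eqref{eq:sets} correspond to the set
$\mathcal P_k\subseteq\Z^{d+2}$ defined by
\[
 p_0=0,\quad p_{d+1}=2k,\quad p_{i-1}\leqslant p_i\leqslant p_{i-1}+1,
 \quad p_a\geqslant k,\quad p_{d-b+1}\leqslant k.
\]
If $p\in\mathcal P_{k-1}$ and $p'\in\mathcal P_{k+1}$, then the real vector
$(p+p')/2$ satisfies these conditions. Floor and ceiling are monotone and
commute with adding an integer, so both roundings of it lie in
$\mathcal P_k$. Theorem \ref{thm:kl} gives
$|\mathcal P_{k-1}||\mathcal P_{k+1}|\leqslant|\mathcal P_k|^2$.

If $X$ satisfies \eqref{eq:sets} for some $k\geqslant1$, removing its least
and greatest elements gives a solution for $k-1$. Hence there are no
internal zeros.
\end{proof}

\subsection{Small overlap}

\begin{proposition}[Theorem \ref{thm:main-overlap}(1)]\label{prop:small}
If $c\leqslant3$, then $h_{a,b,c}$ is real-rooted.
\end{proposition}

\begin{proof}
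For $u,v\geqslant1$, Pascal's rule gives
\[
 N_{u,v}=N_{u-1,v}+N_{u,v-1}+(t-1)N_{u-1,v-1}.
\]
Applying this to \eqref{eq:formula}, we find $h_{a,b,1}=h_{a,b,2}=N_{a,b}$
and
\[
 h_{a,b,3}=N_{a-1,b}+N_{a,b-1}-N_{a-1,b-1}=N_{a,b}-tN_{a-1,b-1}.
\]
By \eqref{eq:jacobi}, the polynomials $N_{a,b}$ and $N_{a-1,b-1}$ come from
consecutive members of one family of orthogonal polynomials on $(-1,1)$. So
$N_{a,b}$ has $b$ simple negative zeros, and the zeros of $N_{a-1,b-1}$
strictly interlace them. This settles $c\leqslant2$.

It also shows that $h_{a,b,3}$ alternates in sign at the zeros of $N_{a,b}$.
Thus $h_{a,b,3}$ has at least $b-1$ real zeros. Its degree is at most $b$,
so all its zeros are real.
\end{proof}

\section{Non-real zeros}

In this section we prove the following statement.

\begin{theorem}\label{thm:proportion}
There is a constant $\varepsilon>0$ such that $h_{9m,4m,m+1}$ has at least
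$\varepsilon m$ non-real zeros for all sufficiently large $m$.
\end{theorem}

Here $d=12m$. We substitute $t=1-\rho^{-2}$ and study
\[
 H_m(\rho)=\rho^{12m+1}\,h_{9m,4m,m+1}(1-\rho^{-2}).
\]

\subsection{An integral formula}
For $\rho\in\C$ with $0<|\rho|<1$, and for $w=e^{i\theta}$, put
\[
 B=\frac{\rho-w}{1-\rho w},\qquad Q=1-2\rho w+w^2=2w(\cos\theta-\rho).
\]

\begin{lemma}\label{lem:integral}
We have $H_m(\rho)=\frac1{2\pi}\int_{-\pi}^{\pi}\Gamma_m(\rho,\theta)\,d\theta$,
where
\begin{equation}\label{eq:long}
 \Gamma_m=\frac{\rho}{1-\rho w}B^{4m}w^{-8m}
 +\sum_{u=8m+1}^{9m}B^{12m+1-u}w^{-u}.
\end{equation}
Wherever $Q\neq0$,
\begin{equation}\label{eq:short}
 \Gamma_m=g_1B^{3m}w^{-9m}+g_2B^{4m}w^{-8m},\qquad
 g_1=\frac{\rho-w}{Q},\quad g_2=\frac{(1-\rho^2)w}{(1-\rho w)Q}.
\end{equation}
\end{lemma}

\begin{proof}
By the binomial theorem,
\[
 \sum_{u\geqslant0}N_{u,v}(t)x^u
 =\sum_k\binom vk\frac{(tx)^k}{(1-x)^{k+1}}
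 =\frac{(1-(1-t)x)^v}{(1-x)^{v+1}}.
\]
Taking $t=1-\rho^{-2}$ and $x=\rho w$, and extracting a coefficient, we get
\[
 \rho^{u+v}N_{u,v}(t)
 =\frac1{2\pi}\int_{-\pi}^{\pi}\frac{B^vw^{-u}}{1-\rho w}\,d\theta .
\]
Therefore
\[
 \rho^{u+v+1}\bigl(N_{u,v}+(t-1)N_{u-1,v}\bigr)
 =\frac1{2\pi}\int_{-\pi}^{\pi}B^{v+1}w^{-u}\,d\theta,
\]
and \eqref{eq:formula} gives the first assertion.

The sum in \eqref{eq:long} is geometric. Since $1-Bw=Q/(1-\rho w)$, it
equals
\[
 \frac{B}{1-Bw}\bigl(B^{3m}w^{-9m}-B^{4m}w^{-8m}\bigr)
 =g_1\bigl(B^{3m}w^{-9m}-B^{4m}w^{-8m}\bigr).
\]
Finally, $\rho/(1-\rho w)-g_1=g_2$.
\end{proof}

\subsection{Two oscillations}
Let $\rho$ be real with $\frac12<\rho<1$. Then $|B|=1$, and
\[
 \frac{\partial_\theta B}{B}=iP(\theta),\qquad
 \frac{\partial_\rho B}{B}=i\eta(\theta),\qquad\text{where}\quad
 P=\frac{1-\rho^2}{|1-\rho w|^2},\quad
 \eta=\frac{2\sin\theta}{|1-\rho w|^2}.
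\]
The function $P$ is even and satisfies $P(0)>3$, $P(\pi)<1$, and $P'<0$ on
$(0,\pi)$. So there are unique $\theta_1,\theta_2\in(0,\pi)$ with
\[
 P(\theta_1)=3,\qquad P(\theta_2)=2.
\]
Note also that $Q=0$ exactly when $P=1$. Put $(u_1,v_1)=(9,3)$ and
$(u_2,v_2)=(8,4)$. For $j=1,2$, define the \emph{amplitude} and
\emph{frequency}
\[
 A_j=\frac{2|g_j(\theta_j)|}{\sqrt{2\pi v_j|P'(\theta_j)|}},\qquad
 \lambda_j=v_j\,\eta(\theta_j).
\]
These are positive continuous functions of $\rho$.

\begin{proposition}\label{prop:local}
Let $I\subset(\frac12,1)$ be a compact interval. There are real numbers
$\varphi_j=\varphi_j(m,\rho)$ such that, as $m\to\infty$,
\[
 \sqrt m\,H_m\Bigl(\rho+\frac sm\Bigr)
 =A_1\cos(\lambda_1s+\varphi_1)+A_2\cos(\lambda_2s+\varphi_2)+o(1),
\]
uniformly for $\rho\in I$ and for $s$ in compact subsets of $\C$.
\end{proposition}

\begin{proof}
Write $\widetilde B$ for the value of $B$ at $\rho+s/m$. For
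$0\leqslant v\leqslant4m$ and large $m$, the function $(\widetilde B/B)^v$
and each of its $\theta$-derivatives are uniformly bounded, and
\begin{equation}\label{eq:shift}
 (\widetilde B/B)^v=e^{i(v/m)\eta s}+O(m^{-1}).
\end{equation}
Choose a smooth function $\psi_0$ that is $0$ on $(-\infty,\frac54]$ and $1$
on $[\frac32,\infty)$, and put $\psi=\psi_0\circ P$. We split the integral
of $\Gamma_m(\rho+s/m,\theta)$ using $1=(1-\psi)+\psi$.

On the support of $1-\psi$ we have $P\leqslant\frac32$, and we use
\eqref{eq:long}. Each of its $m+1$ terms is $B^vw^{-u}$ times a function
bounded in $C^\infty$, where $v\leqslant4m$ and
$8m\leqslant u\leqslant9m$. On this arc $B^vw^{-u}=e^{im\Theta}$, with
\[
 \Theta'=\frac{vP-u}{m}\leqslant4\cdot\frac32-8=-2.
\]
By Theorem \ref{thm:phase}(1), these terms contribute $O(m^{-1})$ in total.

On the support of $\psi$ we have $P\geqslant\frac54$. Hence $Q$ is bounded
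away from zero there, also at $\rho+s/m$, and we use \eqref{eq:short}. Its
$j$th term has phase $m\Theta_j$ with $\Theta_j'=v_jP-u_j$. The stationary
points are $\pm\theta_j$. At these points $\psi=1$ and
$\Theta_j''=\pm v_jP'(\theta_j)\neq0$. Separate the two points by a
partition of unity. By Theorem \ref{thm:phase}(2) and \eqref{eq:shift}, the
point $\theta_j$ contributes
\[
 \frac{A_j}{2\sqrt m}\,e^{i(\lambda_js+\varphi_j)}+O(m^{-1})
\]
to $H_m(\rho+s/m)$, where $\varphi_j$ is real and independent of $s$.
Replacing $\theta$ by $-\theta$ conjugates $w$, $B$ and $g_j$, and changes
the signs of $\eta$ and $\Theta_j''$. Thus $-\theta_j$ contributes
\[
 \frac{A_j}{2\sqrt m}\,e^{-i(\lambda_js+\varphi_j)}+O(m^{-1}).
\]
Adding the four contributions proves the proposition.
\end{proof}

\begin{lemma}\label{lem:slow}
There is a compact interval $I\subset(\frac12,1)$ of positive length such
that, for all $\rho\in I$ and all real $\varphi_1,\varphi_2$, the function
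\[
 g(s)=A_1\cos(\lambda_1s+\varphi_1)+A_2\cos(\lambda_2s+\varphi_2)
\]
is not identically zero and has a non-real zero.
\end{lemma}

\begin{proof}
Let $\rho$ decrease to $\frac12$. Then $P(0)\to3$, so $\theta_1\to0$ and
$g_1(\theta_1)\to-\frac12$. Both $|P'(\theta_1)|/\theta_1$ and
$\eta(\theta_1)/\theta_1$ have finite positive limits. Hence $A_1$ has order
$\theta_1^{-1/2}$ and $\lambda_1$ has order $\theta_1$, so that
\[
 A_1\to\infty,\qquad\lambda_1\to0,\qquad A_1\lambda_1\to0.
\]
Meanwhile $\theta_2$ tends to a point of $(0,\pi)$, and $A_2$ and
$\lambda_2$ have finite positive limits. We can therefore choose $I$ on
which
\[
 A_1\geqslant4A_2,\qquad 3\lambda_1\leqslant\lambda_2,\qquad
 2A_1\lambda_1\leqslant A_2\lambda_2 .
\]

The inequality $\cos(\lambda_1s+\varphi_1)\geqslant\frac12$ holds on a closed
real interval of length $2\pi/(3\lambda_1)\geqslant2\pi/\lambda_2$. That
interval contains a point where $\cos(\lambda_2s+\varphi_2)=-1$. At this
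point,
\[
 g\geqslant\tfrac12A_1-A_2\geqslant A_2,\qquad
 |g'|\leqslant\tfrac12A_2\lambda_2,\qquad
 g''\geqslant A_2\lambda_2^2-A_1\lambda_1^2\geqslant\tfrac56A_2\lambda_2^2.
\]
So $(g')^2<gg''$, and $g$ has a non-real zero by Lemma \ref{lem:laguerre}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proportion}]
Take $I$ from Lemma \ref{lem:slow}. We claim that there is a positive
integer $R$ such that, for all $m\geqslant R$ and $\rho\in I$, the disc
$|z-\rho|<R/m$ contains a non-real zero of $H_m$.

Otherwise, choose a counterexample $(m_R,\rho_R)$ for each $R$. Pass to a
subsequence along which $\rho_R$ and both $e^{i\varphi_j(m_R,\rho_R)}$
converge. By Proposition \ref{prop:local}, the functions
$\sqrt{m_R}\,H_{m_R}(\rho_R+s/m_R)$ converge locally uniformly to a function
$g$ as in Lemma \ref{lem:slow}. They have no non-real zeros in $|s|<R$. By
Hurwitz's theorem $g$ has only real zeros, a contradiction.

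Let $|I|$ be the length of $I$. There are at least $|I|m/(2R)$ disjoint
discs of radius $R/m$ centered in $I$, and each contains a non-real zero of
$H_m$. For large $m$ these discs lie in the right half-plane. There the map
$z\mapsto1-z^{-2}$ is injective and sends non-real points to non-real
points. The theorem follows with $\varepsilon=|I|/(2R)$.
\end{proof}

\section{Overlap four}

When the overlap is fixed, we look for non-real zeros near $t=\infty$.

\begin{lemma}\label{lem:limit}
Let $b\to\infty$ with $u-b$ and $v-b$ fixed, and suppose that
$\nu=u-v\geqslant0$. Then the polynomials
\[
 (-1)^v\Bigl(\frac x{2b}\Bigr)^{u+v}N_{u,v}\Bigl(-\frac{4b^2}{x^2}\Bigr)
\]
converge to $J_\nu(x)$, locally uniformly on $\C$.
\end{lemma}

\begin{proof}
Putting $k=v-n$ in \eqref{eq:N}, the displayed polynomial becomes
\[
 \sum_{n\geqslant0}(-1)^n\binom{u}{\nu+n}\binom vn\,b^{-\nu-2n}
 \Bigl(\frac x2\Bigr)^{\nu+2n}.
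\]
Each term tends to the corresponding term of $J_\nu$. Once
$u,v\leqslant2b$, the $n$th term has modulus at most
$|x|^{\nu+2n}/(n!\,(\nu+n)!)$. Dominated convergence finishes the proof.
\end{proof}

\begin{proposition}[Theorem \ref{thm:main-overlap}(2)]\label{prop:four}
For all sufficiently large $b$, the polynomial $h_{b+42,b,4}$ is not
real-rooted.
\end{proposition}

\begin{proof}
Put $\mu=42$, $a=b+\mu$ and $d=a+b-3$. By \eqref{eq:formula},
\[
 h_{a,b,4}=\sum_{s=0}^{3}N_{a-3+s,\,b-s}
 +(t-1)\sum_{s=0}^{2}N_{a-3+s,\,b-1-s}.
\]
Consider the polynomial
\[
 p_b(x)=(-1)^b\Bigl(\frac x{2b}\Bigr)^{d+1}
 h_{a,b,4}\Bigl(-\frac{4b^2}{x^2}\Bigr).
\]
In the first sum the two indices add up to $d$, so by Lemma \ref{lem:limit}
its contribution to $p_b$ tends to zero. In the second sum they add up to
$d-1$, and $(x/2b)^2(t-1)\to-1$. Writing $J=J_\mu$ and using
\eqref{eq:bessel}, we obtain
\[
 p_b\longrightarrow J_{\mu-2}-J_\mu+J_{\mu+2}=4J''+J
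\]
locally uniformly. By Bessel's equation,
\[
 -x^2p_b\longrightarrow\Psi:=4xJ'+yJ,\qquad\text{where }y=3x^2-4\mu^2.
\]

Suppose that $h_{a,b,4}$ is real-rooted for infinitely many $b$. Its
coefficients are nonnegative and its constant term is $1$, so its zeros are
negative. Hence $x^2p_b$ is real-rooted for these $b$. Passing to the limit
in Lemma \ref{lem:laguerre} gives $(\Psi')^2\geqslant\Psi\Psi''$ on $\R$.

Bessel's equation also gives $\Psi'=(4\mu^2/x+2x)J+yJ'$. At a positive zero
$x$ of $J$ we have $J''=-J'/x$, and therefore
\[
 \Psi=4xJ',\qquad \Psi'=yJ',\qquad \Psi''=\frac{4\mu^2+8x^2-y}{x}\,J'.
\]
At such a zero,
\[
 (\Psi')^2-\Psi\Psi''=(J')^2\bigl(y^2+4y-16\mu^2-32x^2\bigr).
\]
Take $x=j_{42}$. By \eqref{eq:j42}, we have $-144<y<147$, so
\[
 y^2+4y<22197<28224=16\mu^2.
\]
Since $J'(j_{42})\neq0$, we get $(\Psi')^2<\Psi\Psi''$ at $j_{42}$, a
contradiction.
\end{proof}

\section{Matroids, polytopes and
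\texorpdfstring{$\Mbar_{0,n}$}{moduli of stable rational curves}}

It remains to realize the type $(9m,4m,m+1)$ in each setting.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $m=\lfloor(r-1)/12\rfloor$. Inside a basis of $\M$, choose subsets $S,T$
with
\[
 |S|=9m+1,\qquad|T|=4m+1,\qquad|S\cap T|=m+1.
\]
This is possible because $|S\cup T|=12m+1\leqslant r$. Their closures $F,G$
have type $(9m,4m,m+1)$. The result follows from \eqref{eq:type} and Theorem
\ref{thm:proportion}, after decreasing $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main-examples}]
For (1), take the Boolean matroid on $S\cup T$. The flats $S,T$ have type
$(9m,4m,m+1)$, and the Snapper polynomial of their product is the Ehrhart
polynomial of $\Delta_S+\Delta_T$.

For (2), the tuples $(i,j)$ supported on $\{S,T\}$ in Theorem \ref{thm:llpp}
are those with
\[
 i\leqslant|S|-2=9m,\qquad j\leqslant|T|-2=4m,\qquad
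 i+j\leqslant|S\cup T|-2=12m.
\]
In both cases the $h^*$-polynomial is $h_{9m,4m,m+1}$, and Theorem
\ref{thm:proportion} applies.
\end{proof}

\begin{remark}
Let $o\in S\cap T$. Forgetting the coordinate $o$ identifies
$\Delta_S+\Delta_T$, together with its lattice, with
\[
 \conv\{0,e_i:i\in S\setminus\{o\}\}+\conv\{0,e_j:j\in T\setminus\{o\}\}.
\]
This is an integral polymatroid of rank two. So Theorem
\ref{thm:main-examples}(1) contradicts \cite[Conjecture 6.3]{PF}.
\end{remark}

\begin{remark}
For $q\geqslant1$, the number $f_{a,b,c}(q)$ counts multichains with $q$
terms in the poset $\DHR(a,b,c)$, ordered coordinatewise. Thus $h_{a,b,c}$
is the $h$-polynomial of the order complex of a discrete polymatroid. Such
polynomials are real-rooted for boxes, by Simion's theorem. They are also
real-rooted for matroids, by the theorem of Brenti and Welker on barycentric
subdivisions \cite{BW}. Theorem \ref{thm:proportion} shows that the common
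generalization to discrete polymatroids is false, even on a ground set of
two elements.
\end{remark}

\end{document}
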